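\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\frag}{\mathrm{frag}}

\title{Connectivity for weighted bridge-alterable classes:\\ a short counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McDiarmid showed that a random graph from a weighted bridge-alterable class is
asymptotically at least as well connected as a random forest, whether we measure
this by the number of components or by the number of vertices outside a largest
component. We give a short, self-contained proof of these results. It rests on
counting the ways to delete an edge and on one edge switch, and it needs no
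formula or asymptotic estimate for the number of trees or forests.
The same proof gives explicit bounds for graphs of a given order.
\end{abstract}

\section{Introduction}

An edge of a graph is a \emph{bridge} if it lies on no cycle. A class $\ca$ of
labelled graphs is \emph{bridge-addable} if we stay in $\ca$ whenever we add an
edge between two components, and it is \emph{bridge-alterable} if we also stay in
$\ca$ whenever we delete a bridge. The forests and the planar graphs are two
bridge-alterable classes. Write $\ca_n$ for the set of graphs in $\ca$ with vertex
set $[n]=\{1,\ldots,n\}$. For a graph $G$, write $\kappa(G)$ for the number of
components, and $\frag(G)$ for the number of vertices outside a largest component.

Below we recall the earlier work and say how our proof differs from it.
Section~\ref{sec.rwg} defines the weighted model and states the theorems. The
counting is done in Section~\ref{sec.nonasympt}, and we pass to the limit in
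Section~\ref{sec.asympt}.

\medskip\noindent
{\em Background results}

Let $R_n$ be uniformly distributed on $\ca_n$. McDiarmid, Steger and
Welsh~\cite{msw05} proved that, when $\ca$ is bridge-addable, $R_n$ is connected
with probability at least $e^{-1}$. They conjectured~\cite{msw06} the lower bound
$e^{-1/2}+o(1)$, which is attained by forests (R\'enyi~\cite{renyi}). After
progress by Balister, Bollob\'as and Gerke~\cite{bbg}, the bridge-alterable case
was settled by Addario-Berry, McDiarmid and Reed~\cite{amr} and by Kang and
Panagiotou~\cite{kp}. Both proofs compare two-component forests with trees: the
first uses Pr\"ufer codes and generating functions, and the second uses an
induction in which vertices are merged.

McDiarmid~\cite{m12} extended this result to weighted classes, and obtained
asymptotically sharp bounds on the distribution of $\kappa(R_n)$, on its mean,
and on the mean of $\frag(R_n)$. These bounds, Theorem~\ref{thm.main} below, are
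our subject. His proof takes the key estimate from~\cite{amr}, and handles
$\frag(R_n)$ by a further argument with the weighted Cayley formula and Stirling's
formula.

Two later proofs should be mentioned, both for the uniform distribution.
McDiarmid~\cite{m16} found a shorter route to the bound $e^{-1/2}+o(1)$ for
bridge-alterable classes, using the weighted Cayley formula, Jensen's inequality
and R\'enyi's theorem; that paper treats just the probability of being connected.
Chapuy and Perarnau~\cite{cp} proved the full bridge-addable conjecture, and the
corresponding bound on the distribution of $\kappa(R_n)$, by a much longer argument.

\medskip\noindent
{\em The new proof}

We obtain the constant $\frac12$ by summing one elementary inequality over
two-component forests (Lemma~\ref{lem.half}). This replaces the key estimate
of~\cite{amr}. For the fragment we switch one edge of a tree
(Lemma~\ref{lem.frag}). The errors in these two lemmas are explicit, and as a
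result we need no truncation, no separate tail bound, and no case distinction
according to the number of bridges.

Several ingredients are known, though we prove all that we use. The reduction to
forests comes from~\cite{bbg,amr}. The step from two components to many
(Lemma~\ref{lem.many}) is that of~\cite[Section~3]{amr}, and we observe that it
deals with the fragment at the same time. Counting a tree as `vertices minus
edges' is the idea behind the formula of Liu and Chow~\cite{lc} for two-component
forests (see~\cite{rsw}), and a related dissymmetry identity is used in~\cite{cp}.
Identities~(\ref{eqn.one}) and~(\ref{eqn.three}) are cases of the double count for
rooted forests in Pitman~\cite{pitman}; see also~\cite[Section~5]{m12}. Finally,
the switch shows that typical distances in certain random trees are
$O(\sqrt n)$, which for uniform trees is classical~\cite{mm}.

\section{Random weighted graphs}\label{sec.rwg}

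We use the model of~\cite{m12}. Let $e_0(G)$ be the number of bridges of $G$, and
let $\tilde G$ be what remains when they are all deleted. Fix $\lambda,\nu>0$ and
a non-negative function $f$ on the bridgeless graphs, and put
\[
 \tau(G)=f(\tilde G)\,\lambda^{e_0(G)}\nu^{\kappa(G)},
 \qquad \alpha=\nu/\lambda .
\]
The notation $R_n\in_\tau\ca$ means that $R_n$ takes each value $G\in\ca_n$ with
probability proportional to $\tau(G)$; we assume that these weights are not all
zero. Taking $\lambda=\nu=1$ and $f\equiv1$ gives the uniform distribution. We
write $X\leq_s Y$ if $\pr(X\geq t)\leq\pr(Y\geq t)$ for all $t$, and $\Po(\mu)$
for a Poisson random variable with mean $\mu$.

Here is the result to be proved. It combines Theorems 2.4 and 2.5 of~\cite{m12},
where it is also noted that forests attain each of the bounds.

\begin{theorem}[McDiarmid]\label{thm.main}
Let $\ca$ be bridge-alterable and let $R_n\in_\tau\ca$. Then for each fixed $t\geq0$
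\begin{equation}\label{eqn.main1}
 \limsup_{n\to\infty}\pr(\kappa(R_n)\geq t)\leq\pr(1+\Po(\alpha/2)\geq t),
\end{equation}
and hence $\liminf_{n\to\infty}\pr(R_n\mbox{ is connected})\geq e^{-\alpha/2}$.
Further,
\begin{equation}\label{eqn.main2}
 \limsup_{n\to\infty}\E[\kappa(R_n)]\leq1+\frac{\alpha}{2}
 \quad\mbox{ and }\quad
 \limsup_{n\to\infty}\E[\frag(R_n)]\leq\alpha .
\end{equation}
\end{theorem}

We shall in fact prove a non-asymptotic version. For $n\geq5\alpha$ let
$\delta=5\alpha/(2n)\leq\frac12$, and let $Y_n$ have the negative binomial
distribution with parameters $1+n/5$ and $\delta$. Thus, for $j=0,1,2,\ldots$,
\begin{equation}\label{eqn.nb}
 \pr(Y_n=j)=(1-\delta)^{1+n/5}\binom{j+n/5}{j}\delta^j
 =(1-\delta)^{1+n/5}\prod_{i=1}^{j}\Big(\frac{\alpha}{2i}+\delta\Big),
\end{equation}
and $\E[Y_n]=(1+n/5)\,\delta/(1-\delta)=(\alpha/2+\delta)/(1-\delta)$.

\begin{theorem}\label{thm.finite}
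Let $\ca$ be bridge-alterable, let $n\geq5\alpha$ and let $R_n\in_\tau\ca$. Then
$\kappa(R_n)\leq_s1+Y_n$, and
\[
 \E[\kappa(R_n)]\leq\frac{1+\alpha/2}{1-\delta},
 \qquad
 \E[\frag(R_n)]\leq\alpha\Big(1+4\sqrt{\frac{2+\alpha}{n}}\,\Big).
\]
\end{theorem}

\section{Proofs for non-asymptotic results}\label{sec.nonasympt}

We start with three lemmas about forests. Fix a forest $F_0$ with $n$ vertices
and $m$ components, and call these components \emph{pieces}. An \emph{extension}
of $F_0$ is a forest on the same vertex set which contains $F_0$, and its edges
outside $F_0$ are \emph{free}. Note that a component made up of $p$ pieces has
$p-1$ free edges. Let $\ce_k$ be the set of extensions with $k$ components, and
let $N_k=|\ce_k|$.

For $H\in\ce_2$, let the two components have $a$ and $b$ vertices, and $p$ and $q$
pieces, respectively; so $a+b=n$ and $p+q=m$. Each $H\in\ce_2$ can be completed
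to a tree in $ab$ ways, and each tree in $\ce_1$ has $m-1$ free edges. Hence
\begin{equation}\label{eqn.one}
 \sum_{H\in\ce_2}ab=(m-1)N_1 .
\end{equation}

\begin{lemma}\label{lem.half}
$\displaystyle N_2\leq\Big(\frac12+\frac{5}{2n}\Big)N_1$.
\end{lemma}

\begin{proof}
Consider the pairs $(H,e)$, where $H\in\ce_2$ and $e$ is a free edge of $H$. They
arise by taking $J=H-e$ in $\ce_3$, with components of orders $x,y,z$ say, and
joining two of its components. There are $xy$ ways to join the first two, giving
components of orders $x+y$ and $z$, and similarly for the other two choices.
Count the pairs $(H,e)$ first with weight the order of the component of $H$ not
containing $e$, and then with weight $ab$. We get
\begin{align}
 \sum_{H\in\ce_2}\big((p-1)b+(q-1)a\big)&=3\sum_{J\in\ce_3}xyz,\label{eqn.two}\\
 (m-2)\sum_{H\in\ce_2}ab&=2n\sum_{J\in\ce_3}xyz,\label{eqn.three}
\end{align}
where in the second line we used $(x+y)+(y+z)+(z+x)=2n$.

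For each $H\in\ce_2$, both $p/a$ and $q/b$ are at most $1$, and the smaller is at
most $(p+q)/(a+b)=m/n$. Thus $pb+qa\leq(1+m/n)\,ab$, that is,
\begin{equation}\label{eqn.key}
 n\leq\Big(1+\frac mn\Big)ab-\big((p-1)b+(q-1)a\big).
\end{equation}
Sum this over $H$, and use (\ref{eqn.two}), (\ref{eqn.three}) and (\ref{eqn.one}):
\[
 nN_2\leq\Big(1+\frac mn-\frac{3(m-2)}{2n}\Big)\sum_{H\in\ce_2}ab
 =\frac{(m-1)(2n+6-m)}{2n}\,N_1 .
\]
The last numerator increases with $m$ for $m\leq n$, so it is at most
$(n-1)(n+6)<n^2+5n$.
\end{proof}

\begin{lemma}\label{lem.frag}
$\displaystyle \sum_{H\in\ce_2}\frag(H)\leq\Big(1+\frac{4}{\sqrt n}\Big)N_1$.
\end{lemma}

\begin{proof}
Consider the $n^2N_1$ triples $(T,u,v)$, where $T\in\ce_1$ and $u,v$ are vertices.
Let $d$ be the number of free edges on the path from $u$ to $v$ in $T$, and let
$\bar d$ be the average of $d$ over the triples.

Suppose that we mark two of these free edges, $xx'$ and $yy'$, named so that the
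path meets $x,x',y,y'$ in this order (possibly $x'=y$). Let
\[ T'=T-yy'+xy', \]
which is again in $\ce_1$. In $T'$, the paths from $u$ to $y$ and from $u$ to $v$
part at $x$, and their next vertices are $x'$ and $y'$ respectively. So from
$(T',u,v,y)$ we can recover $T$ and the two marked edges. Therefore
$\sum_{T,u,v}\binom d2\leq n^3N_1$. By convexity $\bar d(\bar d-1)\leq2n$, and so
$\bar d\leq1+\sqrt{2n}$.

Each $H\in\ce_2$ can be written as $T-e$ in $ab$ ways, and each time the free edge
$e$ lies on the path from $u$ to $v$ for $2ab$ pairs $(u,v)$. Hence
$\sum_{H\in\ce_2}2(ab)^2=n^2N_1\bar d$. Also, if $a\leq b$ then $b\geq n/2$, and so
\[ \frag(H)=a=\frac{ab}{n}+\frac{a^2}{n}\leq\frac{ab}{n}+\frac{4(ab)^2}{n^3}. \]
Summing over $H$ and using (\ref{eqn.one}), we find
\[
 \sum_{H\in\ce_2}\frag(H)\leq\frac{m-1+2\bar d}{n}\,N_1
 \leq\frac{n+1+2\sqrt{2n}}{n}\,N_1\leq\Big(1+\frac4{\sqrt n}\Big)N_1 .\qedhere
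\]
\end{proof}

Next we apply these two bounds inside a largest component.

\begin{lemma}\label{lem.many}
For each $k\geq1$,
\[
 kN_{k+1}\leq\Big(\frac12+\frac{5k}{2n}\Big)N_k
 \quad\mbox{ and }\quad
 \sum_{F\in\ce_{k+1}}\frag(F)\leq\Big(1+4\sqrt{\frac kn}\,\Big)N_k .
\]
\end{lemma}

\begin{proof}
Call $(W,Q)$ a \emph{frame} if $W$ is the vertex set of a non-empty union of
pieces, and $Q$ is an extension of $F_0-W$ with $k-1$ components, each of order
less than $|W|$. (When $k=1$, the graph $Q$ has no vertices.) In each frame
$|W|\geq n/k$. Write $\ce_i(W)$ for the set of extensions of $F_0[W]$ with $i$
components. For a frame $(W,Q)$ and a tree $T\in\ce_1(W)$, the forest $T\cup Q$ is
in $\ce_k$ and has $T$ as its unique largest component. Hence
\begin{equation}\label{eqn.frames}
 \sum_{(W,Q)}|\ce_1(W)|\leq N_k .
\end{equation}

In each $F\in\ce_{k+1}$ fix a largest component $L$. For each of the $k$ other
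components $C$, let $W=V(L)\cup V(C)$, $Q=F-W$ and $H=F[W]$. Then $(W,Q)$ is a
frame, $H\in\ce_2(W)$, and $\frag(H)=|V(C)|$. The triple $(W,Q,H)$ determines
$F=H\cup Q$, and then it determines $C$. Thus
\[
 kN_{k+1}\leq\sum_{(W,Q)}|\ce_2(W)|,
 \qquad
 \sum_{F\in\ce_{k+1}}\frag(F)\leq\sum_{(W,Q)}\ \sum_{H\in\ce_2(W)}\frag(H).
\]
Now apply Lemmas~\ref{lem.half} and~\ref{lem.frag} to each forest $F_0[W]$,
recalling that $|W|\geq n/k$, and use~(\ref{eqn.frames}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.finite}]
Condition on the value $G_0$ of $\tilde R_n$. Let $G_0$ have $m$ components, and
form $F_0$ by choosing a spanning tree in each of them. For a set $B$ of non-edges
of $G_0$, the graph $G=G_0+B$ satisfies $\tilde G=G_0$ exactly when $F_0+B$ is a
forest: each condition says that $B$ becomes a forest, with no loops or parallel
edges, when the components of $G_0$ are contracted. All such graphs $G$ are in
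$\ca$, since $\ca$ is bridge-alterable. The components of $G$ and of $F_0+B$ have
the same vertex sets, and $e_0(G)=|B|=m-\kappa(G)$, so that
$\tau(G)=f(G_0)\lambda^m\alpha^{\kappa(G)}$.

Thus, as far as $\kappa$ and $\frag$ are concerned, we may replace the conditioned
graph by a random extension $F$ of $F_0$, chosen with probability proportional to
$\alpha^{\kappa(F)}$. Apply Lemma~\ref{lem.many} and average over $G_0$. With
$\pi_k=\pr(\kappa(R_n)=k)$, we obtain for each $k\geq1$
\begin{align}
 \pi_{k+1}&\leq\Big(\frac{\alpha}{2k}+\delta\Big)\pi_k,\label{eqn.ratio}\\
 \E\big[\frag(R_n)\,{\bf 1}_{\kappa(R_n)=k+1}\big]
 &\leq\alpha\Big(1+4\sqrt{\frac kn}\,\Big)\pi_k.\label{eqn.fragk}
\end{align}

By (\ref{eqn.nb}), the probabilities $\sigma_k=\pr(1+Y_n=k)$ satisfy
(\ref{eqn.ratio}) with equality, so $\pi_k/\sigma_k$ is non-increasing in $k$.
Hence the differences $\pi_k-\sigma_k$ are first non-negative and then
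non-positive. Their total is $0$, so all their partial sums are non-negative. This
says that $\kappa(R_n)\leq_s1+Y_n$, and it follows that
\[ \E[\kappa(R_n)]\leq1+\E[Y_n]=\frac{1+\alpha/2}{1-\delta}\leq2+\alpha . \]
Finally, sum (\ref{eqn.fragk}) over $k$. Since connected graphs have $\frag=0$,
and the square root is concave,
\[
 \E[\frag(R_n)]\leq\alpha\Big(1+4\sqrt{\frac{\E[\kappa(R_n)]}{n}}\,\Big)
 \leq\alpha\Big(1+4\sqrt{\frac{2+\alpha}{n}}\,\Big).\qedhere
\]
\end{proof}

\section{Proofs of asymptotic results}\label{sec.asympt}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $n\to\infty$ in Theorem~\ref{thm.finite}. Then $\delta\to0$, which gives
(\ref{eqn.main2}). Also $(1-\delta)^{1+n/5}\to e^{-\alpha/2}$, so by (\ref{eqn.nb})
we have $\pr(Y_n=j)\to e^{-\alpha/2}(\alpha/2)^j/j!$ for each $j$. This gives
(\ref{eqn.main1}), and the case $t=2$ is the bound on the probability of being
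connected.
\end{proof}

\section{Concluding remarks}

The proof of Lemma~\ref{lem.half} shows where the constant $\frac12$ comes from.
With $\rho=m/n$, it bounds $N_2/N_1$ by $\rho-\rho^2/2+O(1/n)$, and
$\rho-\rho^2/2$ is largest at $\rho=1$. When $F_0$ has no edges, (\ref{eqn.key})
holds with equality, and we recover the classical value
$N_2/N_1=(n-1)(n+6)/(2n^2)$ for ordinary forests.

The bounds in Theorem~\ref{thm.finite} depend only on $n$ and $\nu/\lambda$, and
not on $\ca$ or $f$. For example, for each $n\geq5\alpha$,
\[ \pr(R_n\mbox{ is connected})\geq\Big(1-\frac{5\alpha}{2n}\Big)^{1+n/5}. \]

For classes which are only bridge-addable, \cite{m12} gives the weaker bounds
$\kappa(R_n)\leq_s1+\Po(\alpha)$ and $\E[\frag(R_n)]<2\alpha$. These already have
short proofs there, and we have not used them. Our argument does need bridges to
be deletable, since~(\ref{eqn.one}) and the switch require the tree to stay within
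the class after an edge is removed or moved. So it does not reprove the theorem of
Chapuy and Perarnau. Nor does it settle Conjecture~6.2 of~\cite{m12}, which asks
for an exact comparison with the uniform random forest for every~$n$.

\end{document}
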